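\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\rA}{\tilde{\mathbf{A}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
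\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title[The Second Smallest Support of Good Random Matrices]
{The Second Smallest Support of Good Random Matrices over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{94B05, 15B52, 15B33, 05B30, 51E23}
\keywords{Random matrix, maximum-rank-distance code, weighted design,
trade, derivable net}

\begin{document}

\begin{abstract}
Yang and Honold proved that a $k$-good random $m$-by-$n$ matrix over
$\Fq$, where $m\le n$, takes at least $q^{kn}$ values, with equality
exactly for the uniform distributions over maximum-rank-distance (MRD)
codes. It is shown here that this minimum is followed by a large gap.
For $k=1$ and even $m$, every other good random matrix takes at least
$q^n+q^{m/2}+1$ values. This bound is attained if $n=m$ or $n\ge 2m$,
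and the random matrices attaining it are characterized. For $k=1$ and
odd $m$, the gap is determined up to an additive error $(q-1)^2$ if
$n=m+1$ or $n\ge2m+2$. For all $k<m\le n$ the gap is $q^{\Theta(km)}$.
It is $q^{(1-o(1))km}$ if $k\to\infty$, $k=o(m)$, and $n=m$ or
$n\ge2m$.
\end{abstract}

\maketitle

\section{Introduction}

Many random coding arguments use only one property of a uniformly
distributed matrix over the finite field $\Fq$: it sends a few linearly
independent vectors to independent, uniformly distributed vectors. Yang
and Honold \cite{YH} asked how few values a random matrix with this
property can take.

\begin{definition}[\cite{YH}]
Let $1\le k\le\min\{m,n\}$. A random $m\times n$ matrix $\rA$ over
$\Fq$ is \emph{$k$-good} if $\bM\rA$ is uniformly distributed over
$\Fq^{k\times n}$ for every $\bM\in\Fq^{k\times m}$ of rank $k$. It is
\emph{good} if it is $1$-good.
\end{definition}

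An \emph{$(m,n,k)$ MRD code} is a set of $q^{k\max\{m,n\}}$ matrices in
$\Fq^{m\times n}$, any two of which differ by a matrix of rank at least
$\min\{m,n\}-k+1$. Linear MRD codes exist for all parameters
\cite{Delsarte,Gabidulin,Roth}. The second part of the following
statement is the main theorem of \cite{YH}.

\begin{theorem}[{\cite[Ths.~3.2 and 3.6]{YH}}]\label{th:YH}
Let $\rA$ be a random $m\times n$ matrix.
\begin{enumerate}
\item[(i)] $\rA$ is $k$-good if and only if $\rA^T$ is $k$-good.
\item[(ii)] If $\rA$ is $k$-good, its support has at least
$q^{k\max\{m,n\}}$ elements. The $k$-good random matrices attaining
this bound are exactly those uniformly distributed over an $(m,n,k)$
MRD code.
\end{enumerate}
\end{theorem}

By (i) we may suppose $m\le n$, and for $k=m$ only the uniform
distribution is $k$-good. We therefore assume throughout that
\[
1\le k<m\le n .
\]
Write the second smallest support size of a $k$-good random $m\times n$
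matrix as
\[
q^{kn}+\gamma_k(m,n,q).
\]
Theorem~\ref{th:YH} says nothing about the gap $\gamma_k(m,n,q)$ beyond
its being positive. Can a $k$-good random matrix take just a few values
more than an MRD code has words? If not, how many more are needed?

We first treat good random matrices. For even $m$ we prove
\[
\gamma_1(m,n,q)\ge q^{m/2}+1 .
\]
Equality holds if $n=m$ or $n\ge2m$, and fails if $m<n\le 3m/2$. The
random matrices attaining the bound are exactly the proper mixtures of
two MRD codes which differ in $q^{m/2}+1$ words. For odd $m$ we prove
\[
q^{(m+1)/2}-q(q-2)\le\gamma_1(m,n,q)\le q^{(m+1)/2}+1,
\]
the lower bound for all $n$ and the upper bound for $n=m+1$ and
$n\ge2m+2$. Then we turn to arbitrary $k$ and show that
\begin{equation}\label{eq:intro}
\begin{split}
\log_q\gamma_k(m,n,q)>\max\Big\{&(k-1+2^{-k})(m-k+1),\\
&(k-1)m-\tbinom{k-1}{2}-k\log_2(2m)\Big\}.
\end{split}
\end{equation}
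On the other hand, $\log_q\gamma_k(m,n,q)\le km$ if $n=m$ or $n\ge2m$.
For these $n$ the exponent is thus determined within a factor $2+o(1)$
for all $k$, and asymptotically when $k\to\infty$ and $k=o(m)$. We do
not obtain the exact value of the gap for $k\ge2$.

The closest earlier results concern the distance between two codes.
Bruck \cite{Bruck} showed that a net of order $N$ and deficiency $d$
has at most one completion to an affine plane if $N>(d-1)^2$. Ostrom
\cite{Ostrom64} showed that for $N=(d-1)^2$ there are at most two,
related by derivation. For mixtures of two $(m,m,1)$ codes with $m$
even, our bound and its case of equality come down to these theorems.
More generally, two distinct $(m,n,1)$ codes differ in at least
$q^{\lceil m/2\rceil}+1$ words, since this is the least size of a
nontrivial subspace partition of $\Fq^m$; see \cite{HLNS} and the
references there. For arbitrary $k$, Krotov's theorem on subspace
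trades \cite{Krotov} (see also \cite{KMP,SV}) implies that two distinct
$(m,n,k)$ codes differ in at least $\prod_{i=1}^k(1+q^i)$ words. This
number does not grow with $m$, and it can exceed our bounds only when
$m-k=O(\log m)$. None of these results gives a lower bound for
$\gamma_k(m,n,q)$, because the support of a $k$-good random matrix need
not contain any MRD code \cite[Sec.~7]{YH}.

Section~\ref{sec:frac} introduces the fractional part of a $k$-good
random matrix, which is the object of all our estimates.
Section~\ref{sec:good} deals with $k=1$ and Section~\ref{sec:kgood}
with arbitrary $k$. Section~\ref{sec:appl} gives an application to MRD
codes, and Section~\ref{sec:concl} describes what remains open.

Our notation follows \cite{YH}. Vectors are rows, a tilde marks a
random object, and $\gbinom{m}{k}$ is the Gaussian binomial
coefficient. For an $m\times n$ matrix $\bB$ we put
$\ker\bB=\{\bu\in\Fq^m:\bu\bB=\bO\}$, and for a set $\cS$ of matrices
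$\bu\cS=\{\bu\bB:\bB\in\cS\}$.

\section{Fractional Parts}\label{sec:frac}

Let $\rA$ be a $k$-good random $m\times n$ matrix. Its \emph{weight
function} is
\[
w(\bA)=q^{kn}P\{\rA=\bA\},
\]
and $w(\cS)$ denotes the total weight of a set $\cS$. A \emph{row flat}
is a set $\{\bX:\bM\bX=\mat{K}\}$ with $\bM\in\Fq^{k\times m}$ of rank
$k$ and $\mat{K}\in\Fq^{k\times n}$. A \emph{column flat} is a set
$\{\bX:\bX\bN=\mat{L}\}$ with $\bN\in\Fq^{n\times k}$ of rank $k$ and
$\mat{L}\in\Fq^{m\times k}$.

The weight functions of $k$-good random matrices are precisely the
nonnegative functions giving weight $1$ to every row flat. They are
therefore bounded by $1$, and they are closed under translations and
convex combinations. By Th.~\ref{th:YH}(ii), those with values in
$\{0,1\}$ are the indicator functions $1_{\cC}$ of the MRD codes. A
\emph{proper mixture} of two MRD codes $\cA$, $\cB$ is a random matrix
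with weight function $\lambda1_{\cA}+(1-\lambda)1_{\cB}$, where
$0<\lambda<1$.

\begin{definition}
The \emph{fractional part} of $\rA$ is $\cF=\{\bA:0<w(\bA)<1\}$. The
\emph{deficiency} of $\rA$ is $d=w(\cF)$.
\end{definition}

Thus $\cF$ is empty if and only if $\rA$ is uniformly distributed over
an MRD code.

\begin{lemma}\label{le:basic}
Let $\rA$ be $k$-good.
\begin{enumerate}
\item[(i)] A row flat which meets $\cF$ meets it in a set of weight
$1$, and hence in at least two points. For each $\bM$ there are exactly
$d$ such flats.
\item[(ii)] A column flat which meets $\cF$ meets it in a set of weight
at least $1$.
\item[(iii)] $|\supp(\rA)|=q^{kn}+|\cF|-d\ge q^{kn}+d$. If equality
holds, every row flat meeting $\cF$ contains exactly two of its points.
\end{enumerate}
\end{lemma}

\begin{proof}
A row flat through a point of weight $1$ contains no other point of the
support. This gives (i), since the flats belonging to one $\bM$
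partition $\Fq^{m\times n}$. By Th.~\ref{th:YH}(i), every column flat
has the integral weight $q^{k(n-m)}$. Removing its points of weight $1$
leaves an integer, whence (ii). Finally, exactly $q^{kn}-d$ points have
weight $1$, and $|\cF|\ge2d$ by (i), with equality only in the case
described.
\end{proof}

By (iii), lower bounds for $d$ are lower bounds for the gap. Upper
bounds come from the next lemma. Its second part is the switching
construction of Shi, Krotov and \"Ozbudak \cite{SKO}, applied to weight
functions.

\begin{lemma}\label{le:upper}
We have $\gamma_k(m,n,q)\le q^{kn}$. If $n\ge2m$, then
$\gamma_k(m,n,q)\le\gamma_k(m,m,q)\le q^{km}$.
\end{lemma}

\begin{proof}
For the first bound, mix a linear MRD code with one of its other
cosets. For the second, let $w_0$ be the weight function of a $k$-good
random $m\times m$ matrix. Let $\cC$ and $\cC'$ be linear MRD codes with
parameters $(m,m,k)$ and $(m,n-m,k)$. Define
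\[
w(\bX\,|\,\bX')=
\begin{cases}
w_0(\bX)&\text{if }\bX'=\bO,\\
1_{\cC}(\bX)&\text{if }\bX'\in\cC'\setminus\{\bO\},\\
0&\text{otherwise.}
\end{cases}
\]
Since $m\le n-m$, an equation $\bM\bX'=\mat{K}'$ has exactly one
solution in $\cC'$. Hence every row flat has weight $1$. The fractional
part of $w$ is a copy of that of $w_0$, so $|\cF|-d$ is unchanged.
\end{proof}

For $\bv\in\Fq^n\setminus\{\bO\}$ we shall use the set
\[
G(\bv)=\{\bu\in\Fq^m:\bv\in\bu\cF\}.
\]
If $\bO\in\cF$, as can be arranged by a translation whenever
$\cF\ne\emptyset$, then
\begin{equation}\label{eq:double}
\sum_{\bv\ne\bO}|G(\bv)|=\sum_{\bu\ne\bO}\bigl(|\bu\cF|-1\bigr).
\end{equation}

\section{The Gap for Good Random Matrices}\label{sec:good}

In this section $k=1$ and $r=\lceil m/2\rceil$. For $\bA,\bB\in\cF$ we
write $t(\bA,\bB)=|\ker(\bA-\bB)|$.

\begin{theorem}\label{th:good}
Let $\rA$ be a good random $m\times n$ matrix which is not uniformly
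distributed over an MRD code. Then
\[
d\ge\begin{cases}q^r+1&\text{if $m$ is even},\\
q^r-q(q-2)&\text{if $m$ is odd}.\end{cases}
\]
In both cases $d\ge q^{m/2}+1$.
\end{theorem}

The proof rests on two lemmas. The first is a weighted, rectangular
form of Bruck's bound on the intersection of two transversals of a net
\cite{Bruck}.

\begin{lemma}\label{le:bruck}
If $\bO\in\cF$, then $|G(\bv)|\le d-1$ for every $\bv\ne\bO$.
\end{lemma}

\begin{proof}
Let $\cF'$ consist of the matrices in $\cF$ whose row space contains
$\bv$. Summing Lemma~\ref{le:basic}(i) over $\bu$ gives
\[
\sum_{\bB\in\cF'}w(\bB)\,|\ker\bB|=|G(\bv)|,\qquad
\sum_{\bB\in\cF}w(\bB)\,|\ker\bB|=d+q^m-1 .
\]
Let $\tilde\by$ be uniformly distributed over
$\{\by\in\Fq^n:\bv\by^T=1\}$. The probability that
$\bB\tilde\by^T=\bO$ is $0$ for $\bB\in\cF'$, and is
$q^{-\rank\bB}=q^{-m}|\ker\bB|$ for $\bB\in\cF\setminus\cF'$. Averaging
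Lemma~\ref{le:basic}(ii) over the column flats
$\{\bX:\bX\tilde\by^T=\bO\}$, we obtain
\[
1\le q^{-m}\bigl(d+q^m-1-|G(\bv)|\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:odd}
Suppose that $m=2r-1$ and that the largest value of $t(\bA,\bB)$ for
distinct $\bA,\bB\in\cF$ is $T=q^{r-1}$. Then
\[
d-1\ge\frac{T(qT-1)}{T+q-2}.
\]
\end{lemma}

\begin{proof}
After a translation, $\cF$ contains $\bO$ and a matrix $\bB$ with
$|\ker\bB|=T$. Put $Q=qT$. Then $q^m=QT$, and the row space $V$ of
$\bB$ has $Q$ elements. As $\bO$ and $\bB$ lie in a common row flat,
$\epsilon=1-w(\bO)-w(\bB)$ is nonnegative. For
$\bC\in\cF\setminus\{\bO,\bB\}$ let
\begin{align*}
a&=|\ker\bC\setminus\ker\bB|,&
b&=|\ker(\bC-\bB)\setminus\ker\bB|,\\
c&=|\ker\bC\cap\ker\bB|,&
z&=\bigl|\{\bu:\bu\bC\in V\setminus\{\bO,\bu\bB\}\}\bigr|.
\end{align*}
We claim that
\begin{equation}\label{eq:abc}
a+b\le(T-1)c+\frac{z}{T-1}.
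\end{equation}
Since $a,b\le T-1$, this is clear if $c\ge2$. If $c=1$, the spaces
$\ker\bB$, $\ker\bC$ and $\ker(\bC-\bB)$ meet pairwise trivially. Take
nonzero $\bu_0\in\ker\bC$ and $\bu_1\in\ker(\bC-\bB)$. The $ab$ sums
$\bu=\bu_0+\bu_1$ are distinct, and $\bu\bC=\bu_1\bB$ is an element of
$V$ different from $\bO$ and from $\bu\bB$. Hence $z\ge ab$, and
\eqref{eq:abc} follows from $(T-1-a)(T-1-b)\ge0$.

Now sum over $\bC$. Counting the contribution of each $\bu$ by
Lemma~\ref{le:basic}(i), we find
\begin{align*}
\sum_{\bC}w(\bC)(a+b)&=\bigl(2-w(\bO)-w(\bB)\bigr)(q^m-T)
=(1+\epsilon)T(Q-1),\\
\sum_{\bC}w(\bC)\,c&=(d-1+\epsilon)+(T-1)\epsilon=d-1+\epsilon T,\\
\sum_{\bC}w(\bC)\,z&=\sum_{\bv\in V\setminus\{\bO\}}
\bigl(|G(\bv)|-T\bigr)\le(Q-1)(d-1-T),
\end{align*}
where the last step uses Lemma~\ref{le:bruck}. Insert these into
\eqref{eq:abc}. The terms containing $\epsilon$ can be dropped, because
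$\epsilon T(T-1)\le\epsilon T(Q-1)$. What remains is
\[
T(Q-1)\le(T-1)(d-1)+\frac{(Q-1)(d-1-T)}{T-1}.
\]
This is equivalent to
$T^2(Q-1)\le(d-1)\bigl((T-1)^2+Q-1\bigr)=(d-1)\,T(T+q-2)$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:good}]
Let $T$ be the largest value of $t(\bA,\bB)$ for distinct
$\bA,\bB\in\cF$. It is a power of $q$, and $T>1$ by
Lemma~\ref{le:basic}(i). Translate so that $T=t(\bO,\bB)$, and let
$\bv\neq\bO$ lie in the row space of $\bB$. Then $G(\bv)$ contains a
coset of $\ker\bB$, so Lemma~\ref{le:bruck} gives
\begin{equation}\label{eq:large}
d\ge T+1 .
\end{equation}
By Lemma~\ref{le:basic}(i), some $\bA\in\cF$ has weight at most $1/2$,
and
\[
\frac{q^m-1}{2}\le\bigl(1-w(\bA)\bigr)(q^m-1)
=\sum_{\bC\in\cF\setminus\{\bA\}}w(\bC)\bigl(t(\bA,\bC)-1\bigr)<d(T-1).
\]
Since $2(q^r+1)(q^{m-r-1}-1)\le2q^{m-1}-2\le q^m-1$, it follows that
\begin{equation}\label{eq:small}
d>q^r+1\qquad\text{if }T\le q^{m-r-1}.
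\end{equation}
By \eqref{eq:large} and \eqref{eq:small} we have $d\ge q^r+1$ unless
$m=2r-1$ and $T=q^{r-1}$. In that case Lemma~\ref{le:odd} applies, and
\[
\frac{T(qT-1)}{T+q-2}=qT-1-\frac{(qT-1)(q-2)}{T+q-2}\ge q^r-1-q(q-2).
\]
Moreover, $T\ge q$ implies $(qT-1)/(T+q-2)\ge(q+1)/2\ge\sqrt q$. Hence
$d-1\ge T\sqrt q=q^{m/2}$ as well.
\end{proof}

For even $m$ the case of equality can be described completely.

\begin{theorem}\label{th:equal}
Let $m=2r$. A good random $m\times n$ matrix has support size
$q^n+q^r+1$ if and only if it is a proper mixture of two $(m,n,1)$ MRD
codes $\cA$, $\cB$ with $|\cA\setminus\cB|=q^r+1$. For such codes,
$\rank(\bA-\bB)=r$ whenever $\bA\in\cA\setminus\cB$ and
$\bB\in\cB\setminus\cA$. They can exist only if $n=m$ or $n>3r$.
\end{theorem}

\begin{proof}
A mixture as described has the stated support size. Conversely, suppose
that $\rA$ has this support size. By Th.~\ref{th:good} and
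Lemma~\ref{le:basic}(iii), we have $d=q^r+1$ and $|\cF|=2d$, and every
row flat meeting $\cF$ contains exactly two of its points. By
\eqref{eq:large} and \eqref{eq:small}, $T=q^r$.

For $\bA\in\cF$ let
$\cN(\bA)=\{\bC\in\cF\setminus\{\bA\}:t(\bA,\bC)>1\}$. The sets
$\ker(\bA-\bC)\setminus\{\bO\}$ with $\bC\in\cN(\bA)$ partition
$\Fq^m\setminus\{\bO\}$. Hence $|\cN(\bA)|\ge q^r+1$, with equality only
if $t(\bA,\bC)=q^r$ for all $\bC\in\cN(\bA)$.

We claim that $\cN(\bA)\cap\cN(\bB)=\emptyset$ whenever
$t(\bA,\bB)=q^r$. We may assume $\bA=\bO$. Suppose that $\bC$ lies in
both sets, say $\bu_0\bC=\bO$ and $\bu_1\bC=\bu_1\bB=\bv$ with
$\bu_0,\bu_1\ne\bO$. No row flat contains three points of $\cF$, so
$\bu_0\bB\ne\bO$ and $\bv\ne\bO$. Then $G(\bv)$ contains the coset
$\bu_1+\ker\bB$ and also the vector $\bu_0+\bu_1$, which lies outside
that coset. Thus $|G(\bv)|>q^r=d-1$, contrary to Lemma~\ref{le:bruck}.

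As $|\cF|=2(q^r+1)$, for every such pair the sets $\cN(\bA)$ and
$\cN(\bB)$ partition $\cF$, and each has $q^r+1$ elements. Fix one pair
and put $\cX=\cN(\bB)$, $\cY=\cN(\bA)$. Each $\bB'\in\cY$ has
$t(\bA,\bB')=q^r$, so $\cN(\bB')=\cX$. Likewise $\cN(\bA')=\cY$ for each
$\bA'\in\cX$. It follows that $t=q^r$ on $\cX\times\cY$, and that each
row flat meeting $\cF$ contains one point of $\cX$ and one of $\cY$.
Therefore $w$ takes a constant value $\lambda$ on $\cX$ and the value
$1-\lambda$ on $\cY$. Adding the points of weight $1$ to $\cX$ and to
$\cY$ gives sets $\cA$ and $\cB$ which meet every row flat exactly once.
These are the required MRD codes.

Finally, let $n>m$. Translate so that $\bO\in\cX$, and take
$\bA'\in\cX\setminus\{\bO\}$, which has rank $m$. For $\bB'\in\cY$ the
$r$-dimensional spaces $\ker\bB'$ and $\ker(\bB'-\bA')$ are
complementary. Hence the row space of $\bB'$ is contained in that of
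$\bA'$. Choose $\by\ne\bO$ with $\bA'\by^T=\bO$. The column flat
$\{\bX:\bX\by^T=\bO\}$ contains $\cY$, and it contains exactly
$q^{n-m}$ words of $\cB$. So $q^r+1\le q^{n-m}$, that is, $n>3r$.
\end{proof}

\begin{theorem}\label{th:value}
Let $n=2r$ or $n\ge4r$. Then $\gamma_1(2r,n,q)=q^r+1$, and for $r\ge2$,
\[
q^r-q(q-2)\le\gamma_1(2r-1,n,q)\le q^r+1 .
\]
\end{theorem}

\begin{proof}
The lower bounds follow from Th.~\ref{th:good} and
Lemma~\ref{le:basic}(iii). For $m=n=2r$ we use the classical derivation
of a Desarguesian plane; cf.\ \cite{Ostrom68}. Put $Q=q^r$, identify
$\Fq^{2r}$ with the field $\mathbb{F}_{Q^2}$, and let
$E=\{a:a^{Q+1}=1\}$. The maps $x\mapsto ax$, $a\in\mathbb{F}_{Q^2}$, form
an MRD code $\cA$. Obtain $\cB$ by replacing $x\mapsto ax$ with
$x\mapsto ax^Q$ for each $a\in E$. For $x\ne0$ we have $x^{Q-1}\in E$,
so $Ex^Q=Ex$, and $\cB$ also meets every row flat once. The $Q+1$ new
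maps do not belong to $\cA$. Thus $\gamma_1(2r,2r,q)\le Q+1$, and
Lemma~\ref{le:upper} extends this to $n\ge4r$.

Now let $r\ge2$. Take a proper mixture of $(2r,n,1)$ codes $\cA$, $\cB$
as in Th.~\ref{th:equal}, and delete the last row. The result is good
and takes at most $q^n+q^r+1$ values. A word of $\cB\setminus\cA$ has
rank distance at least $r\ge2$ from all words of $\cA$, so it remains
different from them after the deletion. Hence more than $q^n$ values
are taken.
\end{proof}

\section{The Gap for $k$-Good Random Matrices}\label{sec:kgood}

We now allow arbitrary $k$ and put $\ell=m-k+1\ge2$.

\begin{theorem}\label{th:kgood}
Let $\rA$ be a $k$-good random $m\times n$ matrix which is not
uniformly distributed over an MRD code. Then $|\supp(\rA)|\ge q^{kn}+d$,
where
\begin{align}
\log_qd&>(k-1+2^{-k})\,\ell,\label{eq:first}\\
\log_qd&>(k-1)m-\tbinom{k-1}{2}-k\log_2(2m).\label{eq:second}
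\end{align}
\end{theorem}

The proof is by induction on $k$. Let $k\ge2$, $\bx\in\Fq^m\setminus
\{\bO\}$ and $\bv\in\Fq^n$. Choose an $(m-1)\times m$ matrix $\mat{R}$
whose rows complete $\bx$ to a basis. The map $\bX\mapsto\mat{R}\bX$ is
a bijection from $\{\bX:\bx\bX=\bv\}$ onto $\Fq^{(m-1)\times n}$. It
carries the row flats contained in the former set onto the row flats,
with parameter $k-1$, of the latter. Hence it carries $w$ to the weight
function of a $(k-1)$-good random $(m-1)\times n$ matrix. We call this
the \emph{derived} matrix $\rA_{\bx,\bv}$. It has the same $\ell$, and
its fractional part is the image of
\[
\cF_{\bx,\bv}=\{\bA\in\cF:\bx\bA=\bv\}.
\]
The deficiency of $\rA$ is the sum of the deficiencies of the
$\rA_{\bx,\bv}$ over $\bv\in\bx\cF$. Our task is therefore to find
$\bx$ for which $\bx\cF$ is large. In view of \eqref{eq:double}, we
study the densities $p(\bv)=q^{-m}|G(\bv)|$.

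\begin{definition}
Let $a$ be a positive integer and $0<\delta\le1$. A $k$-good random
matrix with $\bO\in\cF$ is \emph{$(a,\delta)$-rich} if
\[
\sum_{\bv\ne\bO}\min\{p(\bv),\delta\}\ge(q^a-1)\,\delta .
\]
\end{definition}

The first lemma provides two starting points for the induction.

\begin{lemma}\label{le:start}
Let $\rA$ be $k$-good with $\bO\in\cF$.
\begin{enumerate}
\item[(i)] $\rA$ is $(m,q^{-m})$-rich.
\item[(ii)] If $k=1$, then $\rA$ is $(m,q^{-m/2})$-rich.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be the set of nonzero vectors lying in the row space of
some matrix of $\cF$. Since $p(\bv)\ge q^{-m}$ for $\bv\in S$, it is
enough to show that $|S|\ge q^m-1$. Suppose not. As in the Bose--Burton
theorem \cite{BB}, there is then a subspace $Z\subseteq\Fq^n$ of
dimension $n-m+1$ disjoint from $S$. Indeed, if a subspace $Z'$ of
dimension at most $n-m$ misses $S$, then $\Fq^n/Z'$ has a nonzero vector
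outside the image of $S$. That image is closed under nonzero scalar
multiples, so $Z'$ can be enlarged by one dimension.

Let $\mat{H}$ be an $n\times(m-1)$ matrix with kernel $Z$. It has rank
$m-1$, and $\rank(\bB\mat{H})=\rank\bB$ for all $\bB\in\cF$. Let
$\tilde\bN$ and $\tilde\bM$ be uniformly distributed over the matrices
of rank $k$ in $\Fq^{(m-1)\times k}$ and $\Fq^{k\times m}$,
respectively. For $\bB\in\cF$ of rank $\rho$,
\[
P\{\bB\mat{H}\tilde\bN=\bO\}=\gbinom{m-1-\rho}{k}\Big/\gbinom{m-1}{k},
\qquad
P\{\tilde\bM\bB=\bO\}=\gbinom{m-\rho}{k}\Big/\gbinom{m}{k}.
\]
Both probabilities are $1$ for $\rho=0$ and $0$ for $\rho>m-k$. For
$1\le\rho\le m-k$ the first is strictly smaller than the second,
because
\[
0\le\frac{q^{m-1-\rho}-q^i}{q^{m-1}-q^i}
=\frac{q^{m-\rho}-q^{i+1}}{q^m-q^{i+1}}
<\frac{q^{m-\rho}-q^i}{q^m-q^i}\qquad(0\le i<k).
\]
Such a rank occurs in $\cF$, since a row flat through $\bO$ contains a
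second point of $\cF$. As $\mat{H}\tilde\bN$ has rank $k$, parts (ii)
and (i) of Lemma~\ref{le:basic} now give the contradiction
\[
1\le\sum_{\bB\in\cF}w(\bB)P\{\bB\mat{H}\tilde\bN=\bO\}
<\sum_{\bB\in\cF}w(\bB)P\{\tilde\bM\bB=\bO\}=1 .
\]

(ii) Put $\delta=q^{-m/2}$ and $\theta=(d-1)q^{-m}$. We have
$p(\bv)\le\theta$ by Lemma~\ref{le:bruck}, and $\delta\le\theta$ by
Th.~\ref{th:good}. Hence $\min\{p(\bv),\delta\}\ge p(\bv)\delta/\theta$.
Finally, $\sum_{\bv\ne\bO}p(\bv)=(q^m-1)\theta$ by \eqref{eq:double},
since $|\bu\cF|=d$ for all $\bu\ne\bO$.
\end{proof}

The second lemma shows that each step of the induction replaces
$\delta$ by its square root.

\begin{lemma}\label{le:step}
Let $\rA$ be $k$-good with $k\ge2$ and $\bO\in\cF$. If $\rA_{\bx,\bO}$
is $(a,\delta)$-rich for every $\bx\ne\bO$, then $\rA$ is
$(a,\sqrt\delta)$-rich.
\end{lemma}

\begin{proof}
Fix $\bv\ne\bO$ and put
$G_{\bx}(\bv)=\{\bu\in\Fq^m:\bv\in\bu\cF_{\bx,\bO}\}$. This subset of
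$G(\bv)$ is invariant under the addition of multiples of $\bx$.
Consequently $p_{\bx}(\bv)=q^{-m}|G_{\bx}(\bv)|$ is the density of $\bv$
for the derived matrix $\rA_{\bx,\bO}$. Furthermore,
$(\bx,\bu)\mapsto(\bu,\bu+\bx)$ maps the pairs with $\bx\ne\bO$ and
$\bu\in G_{\bx}(\bv)$ injectively to ordered pairs of distinct elements
of $G(\bv)$. With $g=|G(\bv)|\le q^m$, this yields
\[
\frac1{q^m-1}\sum_{\bx\ne\bO}p_{\bx}(\bv)
\le\frac{g(g-1)}{q^m(q^m-1)}\le p(\bv)^2 .
\]
Therefore
\[
\frac1{q^m-1}\sum_{\bx\ne\bO}\min\{p_{\bx}(\bv),\delta\}
\le\min\{p(\bv)^2,\delta\}\le\sqrt\delta\,\min\{p(\bv),\sqrt\delta\}.
\]
Summed over $\bv\ne\bO$, the left side is at least $(q^a-1)\delta$.
Division by $\sqrt\delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:kgood}]
The bound on the support is Lemma~\ref{le:basic}(iii). For
$1\le s\le k$ put $m_s=\ell+s-1$. Let $d_s$ be the least deficiency of
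an $s$-good random $m_s\times n$ matrix with nonempty fractional part,
and put $d_0=1$. We must bound $d_k$.

Take such a matrix with deficiency $d_s$, translated so that
$\bO\in\cF$. All its iterated derived matrices at the value $\bO$ again
have $\bO$ in their fractional parts. By Lemma~\ref{le:start}(ii) and
$s-1$ applications of Lemma~\ref{le:step}, it is
$(\ell,q^{-\ell/2^s})$-rich. By Lemma~\ref{le:start}(i) and $j$
applications of Lemma~\ref{le:step}, it is
$(m_s-j,q^{-(m_s-j)/2^j})$-rich for each $0\le j\le s-1$.

If the matrix is $(a,\delta)$-rich, then \eqref{eq:double} shows that
some $\bx\ne\bO$ satisfies
\[
|\bx\cF|>1+(q^a-1)\delta\ge q^a\delta .
\]
For each $\bv\in\bx\cF$, the set $\cF_{\bx,\bv}$ has weight at least
$d_{s-1}$; for $s=1$ this is Lemma~\ref{le:basic}(i). Hence
$d_s>q^a\delta\,d_{s-1}$. Writing $\eta_s=\log_q(d_s/d_{s-1})$, we
obtain
\begin{align}
\eta_s&>\ell\,(1-2^{-s}),\label{eq:eta1}\\
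\eta_s&>(m_s-j)(1-2^{-j})\qquad(0\le j\le s-1).\label{eq:eta2}
\end{align}
Summing \eqref{eq:eta1} over $s$ gives \eqref{eq:first}.

For \eqref{eq:second}, let $J=\lfloor\log_2m\rfloor$. Since
$y-\log_2y\le1$ for $1\le y\le2$, we have $J+m2^{-J}\le\log_2(2m)$. If
$s>J$, then \eqref{eq:eta2} with $j=J$ gives
$\eta_s>m_s-\log_2(2m)$. If $s\le J$, then \eqref{eq:eta1} gives
\[
\eta_s>m_s-(s-1)-\ell2^{-s}\ge m_s-\log_2(2m)-\ell2^{-s}.
\]
Consequently $\log_qd_k>\sum_{s=1}^km_s-\ell-k\log_2(2m)$. This is
\eqref{eq:second}, because
$\sum_{s=1}^km_s-\ell=(k-1)m-\binom{k-1}2$.
\end{proof}

This proves \eqref{eq:intro}. Together with Lemma~\ref{le:upper}, it
gives the order of the exponent.

\begin{corollary}\label{co:order}
As $m\to\infty$, uniformly in $k$, $n$ and $q$,
\[
\bigl(\tfrac12-o(1)\bigr)km\le\log_q\gamma_k(m,n,q)\le
\begin{cases}km&\text{if $n=m$ or $n\ge2m$},\\
kn&\text{if $m<n<2m$}.\end{cases}
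\]
If $k\to\infty$, $k=o(m)$, and $n=m$ or $n\ge2m$, then
$\gamma_k(m,n,q)=q^{(1-o(1))km}$.
\end{corollary}

\begin{proof}
Divided by $km$, the right side of \eqref{eq:first} is at least
$\frac12(1-k/m)$, and that of \eqref{eq:second} is at least
$1-1/k-k/(2m)-\log_2(2m)/m$. Use the former for $k\le\sqrt m$. Use the
latter for $k>\sqrt m$ and for the last assertion.
\end{proof}

\section{An Application to MRD Codes}\label{sec:appl}

Our theorems bound the deficiency and not merely the support. They
therefore show that an MRD code with few words removed has only one
completion, even when fractional completions are admitted.

\begin{corollary}\label{co:complete}
Let $\cC$ be an $(m,n,k)$ MRD code and $\cS\subseteq\cC$. Suppose that
some $k$-good random matrix, not uniformly distributed over $\cC$, takes
each value in $\cC\setminus\cS$ with probability $q^{-kn}$. Then $|\cS|$
satisfies the lower bounds stated for $d$ in Th.~\ref{th:kgood} and, if
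$k=1$, those in Th.~\ref{th:good}.
\end{corollary}

\begin{proof}
Let $w$ be the weight function of this random matrix. Since
$w\ne1_{\cC}$, the weight function $(w+1_{\cC})/2$ has a nonempty
fractional part. It equals $1$ on $\cC\setminus\cS$, so its deficiency
is at most $|\cS|$.
\end{proof}

\begin{remark}\label{re:codes}
If the second completion is itself a code, a simpler argument improves
on \eqref{eq:first}. Let $\cA$, $\cB$ be $(m,n,k)$ MRD codes with
$\bO\in\cA\setminus\cB$. For each $(k-1)$-dimensional subspace
$U\subseteq\Fq^m$, the words of $\cA$ and of $\cB$ vanishing on $U$ give
two distinct $(\ell,n,1)$ codes. By the partition bound quoted in the
introduction, at least $q^{\lceil\ell/2\rceil}$ nonzero words of
$\cA\setminus\cB$ vanish on $U$. A nonzero word of $\cA$ vanishes on at
most one such $U$. Hence
\[
|\cA\setminus\cB|\ge1+\gbinom{m}{k-1}q^{\lceil\ell/2\rceil}
>q^{(k-1/2)\ell}.
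\]
The last step of this count is not available for a general fractional
part, which need not split into two partial codes.
\end{remark}

\section{Conclusion}\label{sec:concl}

The minimum support size of a $k$-good random matrix is separated from
the next one by a gap of size $q^{\Theta(km)}$. We found the gap exactly
for $k=1$ and even $m$, provided that $n=m$ or $n\ge2m$. For odd $m$,
for $m<n<2m$, and for $k\ge2$, our upper and lower bounds do not
coincide.

Two examples show that part of this loss is inherent in the method. The
lower bounds use only parts (i) and (ii) of Lemma~\ref{le:basic}, for
$\rA$ and its iterated derived matrices. For $k=1$, the alternating
$3\times3$ matrices, each with weight $q^{-1}$, have these two
properties. Their total weight is $q^2$, which is less than $q^2+1$. For
arbitrary $k$, the symmetric $m\times m$ matrices, each with weight
$q^{-\binom{\ell}{2}}$, have these properties too, and their derived
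structures are of the same kind. Their total weight is
$q^{km-\binom k2}$. Both examples can be padded with zero columns. Thus
no argument based on these properties alone can raise the bound on
$\log_qd$ in \eqref{eq:second} by more than $m+k\log_2(2m)$. We do not
know whether either example is a fractional part.

\begin{problem}
Is the weighted set of symmetric $m\times m$ matrices, padded with
sufficiently many zero columns, the fractional part of a $k$-good random
matrix?
\end{problem}

A positive answer would determine the exponent of the least positive
deficiency asymptotically for all $k\to\infty$ and large $n$. It would
also give $\log_q\gamma_k(m,n,q)\sim m^2/2$ for $k\sim m$ and large $n$.
A second question concerns the opposite end of the range.

\begin{problem}
For fixed $k\ge2$ and $q$, determine the behavior of
$m^{-1}\log_q\gamma_k(m,m,q)$ as $m\to\infty$.
\end{problem}

By Th.~\ref{th:kgood} and Lemma~\ref{le:upper}, all limit points lie
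between $k-1+2^{-k}$ and $k$. By Rem.~\ref{re:codes}, a value below
$k-\frac12$ cannot come from mixtures of two codes.

\begin{thebibliography}{99}

\bibitem{BB}
R.~C. Bose and R.~C. Burton,
\emph{A characterization of flat spaces in a finite geometry and the
uniqueness of the Hamming and the MacDonald codes},
J. Combin. Theory, \textbf{1} (1966), 96--104.

\bibitem{Bruck}
R.~H. Bruck,
\emph{Finite nets. II. Uniqueness and imbedding},
Pacific J. Math., \textbf{13} (1963), 421--457.

\bibitem{Delsarte}
P.~Delsarte,
\emph{Bilinear forms over a finite field, with applications to coding
theory},
J. Combin. Theory Ser.~A, \textbf{25} (1978), 226--241.

\bibitem{Gabidulin}
E.~M. Gabidulin,
\emph{Theory of codes with maximum rank distance},
Probl. Inf. Transm., \textbf{21} (1985), 1--12.

\bibitem{HLNS}
O.~Heden, J.~Lehmann, E.~N\u{a}stase and P.~Sissokho,
\emph{Extremal sizes of subspace partitions},
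Des. Codes Cryptogr., \textbf{64} (2012), 265--274.

\bibitem{Krotov}
D.~S. Krotov,
\emph{The minimum volume of subspace trades},
Discrete Math., \textbf{340} (2017), 2723--2731.

\bibitem{KMP}
D.~S. Krotov, I.~Yu. Mogilnykh and V.~N. Potapov,
\emph{To the theory of $q$-ary Steiner and other-type trades},
Discrete Math., \textbf{339} (2016), 1150--1157.

\bibitem{Ostrom64}
T.~G. Ostrom,
\emph{Nets with critical deficiency},
Pacific J. Math., \textbf{14} (1964), 1381--1387.

\bibitem{Ostrom68}
T.~G. Ostrom,
\emph{Vector spaces and construction of finite projective planes},
Arch. Math., \textbf{19} (1968), 1--25.

\bibitem{Roth}
R.~M. Roth,
\emph{Maximum-rank array codes and their application to crisscross
error correction},
IEEE Trans. Inf. Theory, \textbf{37} (1991), 328--336.

\bibitem{SKO}
M.~Shi, D.~S. Krotov and F.~\"Ozbudak,
\emph{Constructing MRD codes by switching}, arXiv:2211.00298.

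\bibitem{SV}
E.~Sotnikova and A.~Valyuzhenich,
\emph{Minimum supports of eigenfunctions of graphs: a survey},
arXiv:2102.11142.

\bibitem{YH}
S.~Yang and T.~Honold,
\emph{Good random matrices over finite fields},
Adv. Math. Commun., \textbf{6} (2012), 203--227; arXiv:1008.3408.

\end{thebibliography}

\end{document}
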